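\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Attaining the Information Bound in the\\ Counterfeit Coin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ coins, $m$ of which are counterfeit and heavier than the rest, and a two-pan balance with which the counterfeit coins must be identified. A weighing has three outcomes, so at least $\lceil\log_3\binom nm\rceil$ weighings are needed in the worst case. Whether this information bound can be attained for a given number of counterfeit coins is a classical question of search theory. Pyber showed in 1986 that $15m$ additional weighings suffice.

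We prove that, for every fixed $m\ge3$, one additional weighing suffices for all large $n$, and that none is needed for almost all $n$. The same upper bound holds whenever the counterfeit set is known to lie in a dense family of sets of size at most $m$. When $m$ grows with $n$ and $m=o(n)$, we reduce the excess over the information bound to $o(m)+O(\log n)$.
\end{abstract}

\section{Introduction}

This paper studies the counterfeit coin problem with several counterfeit coins. Among $n$ coins of identical appearance, $m$ are counterfeit. The genuine coins share one weight and the counterfeit coins share a slightly larger one. A searcher repeatedly places equally many coins on the two pans of a balance and sees which pan, if either, is heavier. Each weighing may depend on the earlier outcomes, and the goal is to identify the counterfeit coins with as few weighings as possible in the worst case. For $m=1$, ternary search is optimal. The study of $m\ge2$ goes back to Bellman and Gluss~\cite{Bellman61} and Cairns~\cite{Cairns63}; see~\cite{Aigner88,Guy95} for surveys.

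Counting outcomes shows that $\lceil\log_3\binom nm\rceil$ weighings are necessary. When $\binom nm$ is just below a power of three, a policy that meets this bound must split the remaining possibilities into three almost equal parts at every step. This is hard to arrange with several counterfeit coins, since a tie may conceal counterfeit coins on both pans and the remaining possibilities soon lose any simple structure. Pyber~\cite{Pyber86} came within $15m$ weighings of the bound. Whether the bound itself can be achieved for a given number of counterfeit coins has remained open; see, e.g.,~\cite{Diaco16}.

We show that for every fixed $m\ge3$ there is a $c>0$ such that
\[
\Big\lceil\log_3\tbinom nm+n^{-c}\Big\rceil
\]
weighings suffice for all large $n$. As corollaries, the information bound is exact outside a set of values of $n$ of density zero, and it is off by at most one for all large $n$. An example with three counterfeit coins shows that it is not always exact. We also obtain an improved bound for growing $m$.

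Section~\ref{sec:setup} defines the problem and reviews earlier work. Section~\ref{sec:main} states the main results, and Section~\ref{sec:cons} derives their consequences. Section~\ref{sec:three} treats three counterfeit coins, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendix.

\underline{Notations}: Logarithms and entropies are to base~$3$ unless another base is shown. We write $[n]=\{1,\dots,n\}$, and $w_S$ for the restriction of a vector $w$ to $S$. The \emph{degree} of a coin in a family of sets is the number of members that contain it.

\section{Problem Setup}
\label{sec:setup}

Subsection~\ref{sec:form} states the problem for a general family of hypotheses. Subsection~\ref{sec:cand} describes what the searcher knows during the search, and Subsection~\ref{sec:survey} compares our results with the literature.

\subsection{Problem Formulation}
\label{sec:form}

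The set $D\subseteq[n]$ of counterfeit coins is an unknown member of a known family $\cF$. A \emph{weighing} is a vector $w\in\{-1,0,1\}^n$ with $\sum_xw_x=0$, whose entries $+1$ and $-1$ mark the two pans. Its \emph{outcome} is
\[
y(w,D)=\sgn\sum_{x\in D}w_x\in\{-1,0,1\}.
\]
A \emph{policy} chooses each weighing deterministically from the earlier outcomes. Let $W(\cF)$ be the least $T$ such that some policy identifies every $D\in\cF$ with at most $T$ weighings. No extra coins are provided and no error is allowed. When $\cF$ consists of all $m$-element subsets of $[n]$, we write $W(n,m)$. The \emph{information bound} is
\begin{equation}\label{eq:info}
W(\cF)\ge\lceil\log|\cF|\rceil .
\end{equation}

\subsection{Candidates and Reference Coins}
\label{sec:cand}

A \emph{candidate} is a member of $\cF$ that is consistent with all outcomes so far. The search ends when one candidate remains. A coin that belongs to no candidate is known to be genuine, and such coins can be used to \emph{pad} a pan. Given enough of them, one weighing compares $|D\cap A|$ with $|D\cap A'|$ for disjoint sets $A,A'$ of different sizes. With $A'=\emptyset$, it \emph{tests} whether $A$ contains a counterfeit coin.

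\subsection{Overview of the Results and Literature Survey}
\label{sec:survey}

To\v{s}i\'c~\cite{Tosic83} showed that $W(n,2)$ exceeds \eqref{eq:info} by at most one. Other small values of $m$ have been treated one at a time by explicit schemes; see, e.g.,~\cite{Tosic89}. The general bound with excess $15m$ is due to Pyber~\cite{Pyber86}. Aigner and Li~\cite{AignerLi97} improved on Pyber's result for the version in which only an upper bound on the number of counterfeit coins is known. Li~\cite{Li09b} considered $m$ piles of $N$ coins with one counterfeit coin in each, and proved the bound $\lceil m(\log N+0.076)\rceil$. To our knowledge, no bound with an excess independent of $m$ was known for $W(n,m)$, even for large $n$. Table~\ref{tbl} summarizes the situation.

\begin{table}[htp]
\centering
\caption{Excess of $W(n,m)$ over the information bound}
\label{tbl}
\begin{tabular}{llc}
\toprule
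Range & Excess at most & Source\\
\midrule
$m=2$ & $1$ & \cite{Tosic83}\\
all $m$ and $n$ & $15m$ & \cite{Pyber86}\\
\midrule
fixed $m\ge3$, large $n$ & $1$ & Cor.~\ref{cor:exact}\\
fixed $m\ge3$, almost all $n$ & $0$ & Cor.~\ref{cor:exact}\\
$m\le\rho(\epsilon)n$ & $\epsilon m+O(\log n)+O_\epsilon(1)$ & Thm.~\ref{thm:sparse}\\
\bottomrule
\end{tabular}
\end{table}

The problem is a noiseless case of active hypothesis testing, where the use of randomized actions goes back to Chernoff~\cite{Chernoff59}. Several other ingredients of our proof are known. Analyzing a random design separately for each possible overlap of two hypotheses is standard in non-adaptive group testing~\cite{Malyutov78,Atia12}, as is thresholding the corresponding likelihood ratios~\cite{Scarlett16}. The convexity argument in Lemma~\ref{lem:design} is the one behind Han's inequality~\cite{Han78}. Shrinking a list of candidates by nearly balanced splits and then changing strategy is a technique of Ahlswede~\cite{Ahlswede73}. Giving candidates unequal weights in an adversarial search is due to Berlekamp~\cite{Berlekamp64}; see also Spencer~\cite{Spencer92}.

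Our contributions are the following.
\begin{itemize}
\item We attain \eqref{eq:info}, up to a vanishing term inside the ceiling, for every dense family of sets of bounded size.
\begin{itemize}
\item Random designs separate most hypotheses but leave exceptions, which a policy without errors cannot discard. We reserve room for them through a concave potential that can be balanced over the three outcomes by adjusting only the size of the pans.
\item The exceptions form an arbitrary family. We show that any family of sets of bounded size can be searched within a factor $1+\epsilon$ of \eqref{eq:info}, plus a constant.
\end{itemize}
\item We deduce that the excess per counterfeit coin tends to zero with the density $m/n$, apart from a logarithmic term.
\end{itemize}

\section{Analytic Results}
\label{sec:main}

We first introduce the random weighing on which the policy is based, and then state the bounds.

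\subsection{Basic Definitions}

\begin{definition}
Fix $m\ge3$. For $\alpha\in[0,1/2]$, let $\xi_1,\dots,\xi_m$ be independent, each equal to $+1$, $-1$, $0$ with probabilities $\alpha$, $\alpha$, $1-2\alpha$. Let $Y=\sgn(\xi_1+\dots+\xi_m)$. The \emph{outcome probabilities} are
\[
p_b(\alpha):=P(Y=b),\qquad b\in\{-1,0,1\}.
\]
\end{definition}

\begin{definition}
For $0<\alpha<1/2$, $0\le k\le m$ and $z\in\{-1,0,1\}^k$, the \emph{likelihood ratio} of $z$ under outcome $b$ is
\[
\ell^\alpha_b(z):=P\big(Y=b\mid \xi_{[k]}=z\big)\big/p_b(\alpha).
\]
\end{definition}

Note that $p_1=p_{-1}$, that $\ell_b^\alpha$ is symmetric in the entries of $z$, and that $\E\,\ell_b^\alpha(\xi_{[k]})=1$. The next fact is used only in the proof of Theorem~\ref{thm:sparse}.

\begin{fact}[Pyber~\cite{Pyber86}]\label{fact:pyber}
For all $m\le n$, we have $W(n,m)\le\lceil\log\binom nm\rceil+15m$.
\end{fact}

\subsection{Main Theorems}

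\begin{theorem}[Fixed number of counterfeit coins]\label{thm:main}
For every $m\ge3$ there is a $c=c(m)\in(0,1)$ with the following property. Let $\rho\in(0,1]$ and $n\ge n_0(m,\rho)$. If $\cF$ is a family of subsets of $[n]$ of size at most $m$, and $|\cF|\ge\rho n^m$, then
\[
W(\cF)\le\big\lceil\log|\cF|+n^{-c}\big\rceil .
\]
\end{theorem}

\begin{proof}
We outline the argument; Appendix~\ref{app:main} contains it in full.

The candidates are divided into regular and exceptional ones. In a first phase, each weighing is selected from a random ensemble so that a potential, which counts exceptional candidates at a premium, falls by a factor of almost $3$ under every outcome. If the exceptional candidates become too numerous, the premium pays for the less efficient policy of Proposition~\ref{prop:rough} below. Otherwise we reach a small family most of whose members are pairwise disjoint. These behave like single coins, and ternary search completes the task.
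\end{proof}

\begin{theorem}[Growing number of counterfeit coins]\label{thm:sparse}
There is an absolute constant $C_0$ such that for every $\epsilon>0$ there are $\rho>0$ and $C_\epsilon$ with
\[
W(n,m)\le\log\tbinom nm+\epsilon m+C_0\log n+C_\epsilon
\]
whenever $1\le m\le\rho n$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:sparse}. The coins are cut into blocks, each with a known and bounded number of counterfeit coins, and Theorem~\ref{thm:main} is applied to each block. Crowded blocks need extra weighings, but they also leave fewer candidates.
\end{proof}

The last result of this section needs no density assumption.

\begin{proposition}[Arbitrary families]\label{prop:rough}
Let $m\ge1$, $\epsilon>0$ and $n\ge16m$. Every nonempty family $\cF$ of subsets of $[n]$ of size at most $m$ satisfies
\[
W(\cF)\le(1+\epsilon)\log|\cF|+C(m,\epsilon).
\]
\end{proposition}

Its proof is in Appendix~\ref{app:rough}.

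\section{Consequences of the Bounds}
\label{sec:cons}

Throughout this section, $m\ge3$ is fixed and $c$ is the constant of Theorem~\ref{thm:main}.

\subsection{Exact Values}

\begin{corollary}\label{cor:exact}
For all large $n$,
\[
\big\lceil\log\tbinom nm\big\rceil\le W(n,m)\le\big\lceil\log\tbinom nm\big\rceil+1 .
\]
The first inequality is an equality for all but $O(N^{1-c})$ values $n\le N$.
\end{corollary}

\begin{proof}
The bounds follow from \eqref{eq:info} and Theorem~\ref{thm:main}. For large $n$, equality can fail only if $\log\binom nm$ is within $n^{-c}$ of an integer. On $[N/2,N]$ this function increases by $\Theta(1/N)$ per step. Hence it passes $O(1)$ integers and spends $O(N^{1-c})$ steps near each. Now sum over dyadic intervals.
\end{proof}

\begin{corollary}
The largest $n$ with $W(n,m)\le T$ is $(1+o(1))(m!\,3^T)^{1/m}$ as $T\to\infty$.
\end{corollary}

\begin{proof}
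Let $x=(m!\,3^T)^{1/m}$. By \eqref{eq:info}, $n\le x+m$. For fixed $\delta\in(0,1)$ and $n=\lfloor(1-\delta)x\rfloor$, we have $\log\binom nm\le T+m\log(1-\delta)$. Theorem~\ref{thm:main} then gives $W(n,m)\le T$ for large $T$.
\end{proof}

\subsection{Variants of the Problem}

The next two statements are direct instances of Theorem~\ref{thm:main}. They concern the versions studied in~\cite{AignerLi97} and~\cite{Li09b}, respectively.

\begin{corollary}
If at most $m$ of the $n$ coins are counterfeit and $n$ is large, then $\lceil\log\sum_{k\le m}\binom nk+n^{-c}\rceil$ weighings suffice.
\end{corollary}

\begin{corollary}
If each of $m$ piles of $N$ coins contains exactly one counterfeit coin and $N$ is large, then $\lceil m\log N+N^{-c}\rceil$ weighings suffice.
\end{corollary}

\begin{remark}
In both cases the bound is within one of \eqref{eq:info}. In the second, the term $0.076m$ of~\cite{Li09b} is replaced by one that vanishes as $N$ grows.
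\end{remark}

\section{Special Case: Three Counterfeit Coins}
\label{sec:three}

\subsection{The Balanced Weighing}

For $m=3$ we have $p_0(\alpha)=(1-2\alpha)^3+6\alpha^2(1-2\alpha)$. The three outcomes are equally likely at $\alpha\approx0.225$, so in the first phase each pan holds about $22.5\%$ of the coins.

\subsection{Numerical Example}

For $n=50$, the ideal pan size lies between $11$ and $12$. The resulting rounding error rules out the information bound.

\begin{proposition}
$W(50,3)\ge10$, although $\binom{50}{3}=19600<3^9$.
\end{proposition}

\begin{proof}
Suppose the first weighing has $i$ coins on each pan. The number of triples that give a tie is $\tau(i)=\binom{50-2i}{3}+i^2(50-2i)$. With $u=48-2i$,
\[
\tau(i+1)-\tau(i)=u-(u-i)^2-i^2\le0 .
\]
If $i\le11$, a tie leaves at least $\tau(11)=6664$ candidates. If $i\ge12$, each other outcome leaves at least $(19600-\tau(12))/2=6628$. Both numbers exceed $3^8=6561$.
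\end{proof}

For an unknown number of counterfeit coins, the information bound is already known not to be always attainable~\cite{Li09a,LiEitzen09}.

\section{Discussion and Future Work}
\label{sec:disc}

For each fixed $m\ge3$, we have determined $W(n,m)$ exactly for almost all $n$, and to within one for all large $n$. We do not know whether the additional weighing is needed for infinitely many $n$. We have not tried to optimize $c(m)$ or $n_0$, and the weighings of the first phase are obtained by the probabilistic method rather than by an explicit rule.

Our results do not give a bounded excess uniformly in $m$ and $n$. If a constant fraction of the coins is counterfeit, a tie is initially likely only when few coins are weighed, and the concentration argument of Lemma~\ref{lem:step} fails. In particular, we leave open whether $n$ coins of two weights can be sorted with $(\log2+o(1))n$ weighings; the bound in~\cite{Li09a} is $\lceil7n/11\rceil$.

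\appendix

\subsection{Theorem~\ref{thm:main}, fixed number of counterfeit coins}
\label{app:main}

Here and in Appendix~\ref{app:tech}, $n$ is large, and $C$ and all implied constants depend only on $m$ and $\rho$.

\emph{Parameters.} Take $J=[\alpha_-,\alpha_+]$, $s$ and $\gamma$ from Lemma~\ref{lem:design}. Since $p_1(\alpha_-)<1/3$ and $p_0(\alpha_+)<1/3$, we can fix $\theta\in(0,1)$ with
\begin{equation}\label{eq:theta}
p_1(\alpha_-)^{1-\theta}<\tfrac13,\qquad p_0(\alpha_+)^{1-\theta}<\tfrac13 .
\end{equation}
Set
\[
a=\frac{s\gamma}{48},\quad \sigma=n^{-a},\quad \epsilon=\frac{a\theta}{4m},\quad c=\frac a5 .
\]
The numbers $a$, $\epsilon$ and $c$ depend only on $m$.

\emph{States.} Suppose that weighings $w^1,\dots,w^t$ have produced outcomes $b_1,\dots,b_t$, and that a parameter $\alpha_i\in J$ has been attached to each $w^i$. A \emph{state} at time $t$ is a partition of the candidates into a nonempty family $\cG$ of $m$-element sets, called \emph{regular}, and a family $\cB$, called \emph{exceptional}. We write $g=|\cG|$. For $0<|S|<m$, define
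\[
\Lambda(S)=\prod_{i=1}^t\ell^{\alpha_i}_{b_i}(w^i_S),\qquad
\lambda(S)=\Lambda(S)\,3^{-t(|S|-\gamma)/m}.
\]
If $S$ lies in a member of $\cG$, then $\Lambda(S)>0$, because that member is consistent with all outcomes. Let
\begin{align*}
U&=\sum_{D\in\cG}\ \sum_{\emptyset\ne S\subsetneq D}\lambda(S)^s,\\
V&=\sum_{\substack{(D,D')\in\cG^2\\ D\ne D',\ D\cap D'\neq\emptyset}}\frac{n^{|D\cap D'|}}{\Lambda(D\cap D')}.
\end{align*}
The state is \emph{$K$-bounded} if $U\le Kg$ and $V\le Kg^2$. Its \emph{potential} is
\[
\Psi=g^{1-\theta}\big(g+|\cB|/\sigma\big)^{\theta}\ \ge\ g .
\]

\emph{First phase.} At time $0$, let $\cG$ consist of the $m$-element members of $\cF$. Then $|\cB|=O(n^{m-1})$ and $g\ge\rho n^m/2$. A given $m$-set meets at most $\binom mkn^{m-k}$ others in exactly $k$ coins. Hence $U\le2^mg$ and $V\le2^mn^mg$, so the state is $K_0$-bounded with $K_0=2^{m+1}/\rho$. Also $\Psi\le(1+C\sigma)|\cF|$, since $1/(n\sigma)\le\sigma$.

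As long as
\begin{equation}\label{eq:cont}
g>n^{\gamma/4}\quad\text{and}\quad|\cB|\le\sigma^{1/2}g,
\end{equation}
we perform the weighing given by Lemma~\ref{lem:step}. Condition \eqref{eq:cont} holds at time $0$. We claim that at each time $t$ reached in this way, $3^t\le n^m$, the state is $K_0(1+C\sigma)^t$-bounded, and
\begin{equation}\label{eq:psi}
\Psi\le(1+C\sigma)^{t+1}3^{-t}|\cF| .
\end{equation}
Suppose the claim and \eqref{eq:cont} hold at time $t$. Then $t\le m\log n$, so $(1+C\sigma)^{t+2}\le2$ and Lemma~\ref{lem:step} applies. It gives the last two assertions at time $t+1$. The new potential is at least $n^{\gamma/4}/4\ge2$, so \eqref{eq:psi} at time $t+1$ gives $3^{t+1}\le|\cF|\le n^m$. This proves the claim, and shows that the phase ends.

Let $t\ge1$ be the time at which \eqref{eq:cont} first fails. By Lemma~\ref{lem:step}, applied to the last step, $g\ge n^{\gamma/4}/4$ and $|\cB|\le g$. Let $T=\lceil\log|\cF|+n^{-c}\rceil$. Since $3^T\ge(1+n^{-c})|\cF|$ and $\sigma\log n=o(n^{-c})$, \eqref{eq:psi} yields
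\begin{equation}\label{eq:room}
3^{T-t}\ge\big(1+\tfrac12n^{-c}\big)\Psi .
\end{equation}
It remains to finish with $T-t$ weighings.

\emph{Case 1: $|\cB|>\sigma^{1/2}g$.} Then $\Psi\ge g\,n^{a\theta/2}$, and so $T-t\ge\log g+\frac{a\theta}{2}\log n$. There are at most $2g$ candidates, and $g\le n^m$. By Proposition~\ref{prop:rough}, we can finish with
\[
(1+\epsilon)\log(2g)+O(1)\le\log g+\tfrac{a\theta}{4}\log n+O(1)
\]
weighings, which is at most $T-t$.

\emph{Case 2: $|\cB|\le\sigma^{1/2}g$ and $g\le n^{\gamma/4}$.} By Lemma~\ref{lem:clean}, moving $O(\sigma^{12}g)$ members from $\cG$ to $\cB$ makes the regular candidates pairwise disjoint. There are now $O(\sigma^{1/2}g)$ exceptional candidates, and each meets at most $m$ regular ones. Move those regular candidates as well; they meet no other regular candidate. We obtain a partition $(\cG^*,\cB^*)$ in which every member of $\cG^*$ is disjoint from every other candidate, and $|\cB^*|=O(\sigma^{1/2}g)$.

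Note that $1\le\sigma^{1/2}g\le n$ and $\epsilon\le a/4$. By Proposition~\ref{prop:rough}, $\cB^*$ can be searched with $j\ge0$ weighings, where
\[
3^j=O\big((\sigma^{1/2}g)^{1+\epsilon}\big)=O\big(n^{-a/4}g\big).
\]
As $c<a/4$ and $\Psi\ge g$, \eqref{eq:room} gives $|\cG^*|+3^j\le3^{T-t}$. At least $n-2mg\ge g$ coins belong to no candidate. Lemma~\ref{lem:end} therefore completes the search with $T-t$ weighings. \hfill\IEEEQED

\subsection{Theorem~\ref{thm:sparse}, growing number of counterfeit coins}
\label{app:sparse}

Let $c_M=\lceil\log_2(M+2)\rceil+31$, and fix $M\ge12$ with
\[
25c_M\le\epsilon M/2,\qquad 4c_M\le M\log2 .
\]
By Theorem~\ref{thm:main} for $k\ge3$ and Fact~\ref{fact:pyber} for $k\le2$, there is an $n_1$ such that
\begin{equation}\label{eq:leaf}
W(\nu,k)\le\log\tbinom\nu k+31\qquad(k\le M,\ \nu\ge n_1).
\end{equation}
Put $\rho=3^{-2n_1}/n_1$, $p=m/n\le\rho$ and $L=\lfloor M/(12p)\rfloor$. Fact~\ref{fact:pyber} covers $m\le M$, so assume $m>M$. Then $M/(24p)\le L\le n/12$.

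\emph{Genuine reference coins.} Take a pool of at least $n/2$ coins. Discard one coin if its size is odd, weigh one half against the other, and keep a half that is not heavier. After $\lfloor\log_2m\rfloor+1$ such steps, at least $\lfloor n/(4m)\rfloor\ge n/(8m)$ coins remain, and all are genuine. With at most $M$ repetitions we set aside $L$ genuine coins. This costs $M(\log_2m+1)\le\epsilon m/2+O_\epsilon(1)$ weighings at most.

\emph{Counterfeit reference coins.} Halving while keeping a half that is not lighter, and testing each discarded coin, finds one counterfeit coin in $O(\log n)$ weighings. We set it aside. Further counterfeit reference coins will be obtained from the blocks as they are solved.

\emph{Blocks.} Cut the other coins into at most $\lceil n/L\rceil\le25m/M$ blocks of size at most $L$. Suppose $h\ge1$ counterfeit coins are known. We can compare a block with a reference set of the same size that contains any chosen number of counterfeit coins up to $h$. Binary search thus finds the number of counterfeit coins in the block, or shows that it exceeds $\min(h,M)$, in $\lceil\log_2(M+2)\rceil$ weighings.

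We first raise $h$ to $M$. Test the blocks for counterfeit coins, one weighing each. While $h<M$, take a block that contains one, and halve it repeatedly, each time passing to a half that contains a counterfeit coin, until the current part contains exactly one. Every part that is split contains at least two. Find the single coin by ternary search. The halves that were passed over are merged into one block again and tested.

We now account for these steps. For a set $A$, let
\[
I(A)=-\log\Big[\tbinom{|A|}{k}p^k(1-p)^{|A|-k}\Big]\ge0,\quad k=|A\cap D|.
\]
Since $m$ is a mode of the binomial distribution, $I([n])\le\log(n+1)$. Hence any disjoint sets $A_i$ satisfy
\begin{equation}\label{eq:gain}
\sum_i\Big[\log\tbinom{|A_i|}{|A_i\cap D|}+I(A_i)\Big]\le\log\tbinom nm+\log(n+1).
\end{equation}
Indeed, after adding the complement as a further part, the left side equals $-\log[p^m(1-p)^{n-m}]$. A part with one counterfeit coin contributes at least $\log(1/p)$ to the left side of \eqref{eq:gain}.

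To keep the cost of raising $h$ within this contribution, we carry out the descent only when it is short. Let $A$ be the last part that would be split, at depth $d$ below the block. Then $|A|\le2^{1-d}L$, and $A$ has two halves that both contain counterfeit coins. Instead of merging back the second half, we keep it as the next block to be treated, and we do likewise with every half passed over that contains a counterfeit coin, always treating the most recent one first. The procedure is then a depth-first traversal of the halving trees, stopped when $h=M$. Each split costs at most four weighings. A solved part at depth $d$ has size at most $\lceil2^{-d}L\rceil$, so ternary search in it costs at most $\log(1/p)-d\log2+O_\epsilon(1)$.

Long chains of splits are shortened as follows. Call a split \emph{branching} if both halves contain counterfeit coins. Given a part with at least two counterfeit coins, cut it into its $2^{r}$ descendants $r$ levels down, locate by ternary search the one that holds all of them if there is such a descendant, and verify with one test. This takes at most $r\log2+2$ weighings. Use $r=100$, and on failure perform those $r$ levels one split at a time, which meets a branching split. A level then costs at most $\log2+\frac1{50}$, plus $O(1)$ per branching split. Apart from the ancestors of the last solved part, every split part is an ancestor of at least two solved parts. Each of these saves $\log2$ per level in its ternary search, which pays for that level. There are at most $M$ branching splits among such parts. The ancestors of the last solved part cost $O(\log n)$ in total. Thus raising $h$ to $M$ costs, besides the tests of the blocks, at most $\log(1/p)$ per solved part, plus $O(\log n)+O_\epsilon(1)$. Afterwards we return all unsolved coins to their original blocks.

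\emph{Solving the blocks.} Now count each block. If its count exceeds $M$, split it into two nearly equal halves and treat these in the same way. This gives a forest with $N_{\rm s}$ split nodes and at most $25m/M+2N_{\rm s}$ nodes. Leaves without counterfeit coins need no more work. Among the others, the $N_{\rm t}$ leaves of size below $n_1$ are tested coin by coin, and the rest are solved using \eqref{eq:leaf}.

Let $I$ be the sum of $I(A)$ over the leaves. Each of the $N_{\rm t}$ small leaves has $I(A)\ge-\log(n_1p)\ge2n_1$. Hence $n_1N_{\rm t}\le I/2$.

Consider a split node $A$ at depth $d$ whose children $A',A''$ are both leaves. It has $k>M$ counterfeit coins, and $2\le|A|\le\lceil2^{-d}L\rceil$, so $|A|\le2^{1-d}L$. Therefore
\[
3^{-I(A')-I(A'')}\le3^{-I(A)}\le\Big(\frac{e|A|p}{k}\Big)^k\le2^{-(d+1)M}.
\]
The path from the root to $A$ has $d+1$ nodes, and such paths cover all split nodes. Thus $I\ge N_{\rm s}M\log2$, and $2c_MN_{\rm s}\le I/2$.

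The cost of this stage is at most
\[
\sum_{\text{leaves }A}\log\tbinom{|A|}{|A\cap D|}+c_M\Big(\frac{25m}{M}+2N_{\rm s}\Big)+n_1N_{\rm t}.
\]
Apply \eqref{eq:gain} to the leaves together with the parts solved while raising $h$. The initial tests of the blocks cost at most $25m/M\le\epsilon m/2$. Adding all stages gives
\[
W(n,m)\le\log\tbinom nm+\tfrac32\epsilon m+O(\log n)+O_\epsilon(1),
\]
where the constant in $O(\log n)$ is absolute. Rescaling $\epsilon$ proves the theorem. \hfill\IEEEQED

\subsection{Proposition~\ref{prop:rough}, arbitrary families}
\label{app:rough}

Form $4m$ disjoint groups of $\lfloor n/(4m)\rfloor$ coins and compare every pair of groups. At least $3m$ groups are entirely genuine, and these are exactly the lightest groups. The remaining \emph{suspect} coins number at most $n/4+4m\le n/2$. From now on, any comparison or test of suspect coins can therefore be padded.

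Fix $k\ge2$ with $3/(k-1)\le\epsilon$. Let $Q=3^k$ and $\delta=Q^{-3m}/(2m)$. In this subsection, implied constants depend on $m$ and $\epsilon$.

Test the set of suspect coins, and stop if it contains no counterfeit coin. Otherwise we maintain disjoint sets $A_1,\dots,A_r$, starting with $r=1$, such that every candidate meets each $A_i$ and lies in their union. Thus $r\le m$. While the family $\cC$ of candidates has more than one member, perform the following round.

\emph{Step 1.} Let $H$ be the set of coins of degree above $\delta|\cC|$, so $|H|\le m/\delta$. Test $H$. If it contains a counterfeit coin, find one by individual tests, delete it from the suspects and from all remaining candidates, and restart from the test of the suspect set. This happens at most $m$ times and costs $O(1)$ each time. Otherwise go to Step~2.

\emph{Step 2.} Color the coins independently and uniformly with $Q$ colors. For $\mathbf j\in[Q]^r$, let $Z_{\mathbf j}$ count the $D\in\cC$ that avoid $H$ and for which all coins of $D\cap A_i$ have color $j_i$, for every $i$. Each candidate has at least $r$ coins, so $\E Z_{\mathbf j}\le Q^{-r}|\cC|$. Disjoint candidates contribute independently, so $\operatorname{Var}Z_{\mathbf j}\le m\delta|\cC|^2$. By Chebyshev's inequality and a union bound, the probability that some $Z_{\mathbf j}$ exceeds $2Q^{-r}|\cC|$ is at most $m\delta Q^{3r}\le1/2$. Fix a coloring for which none does.

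\emph{Step 3.} For each $i$, run a ternary search of $k$ weighings over the color classes of $A_i$. It returns a color $j_i$, which is the color of $D\cap A_i$ whenever that set is monochromatic. Then test the union, over all $i$, of the coins of $A_i$ whose color is not $j_i$.

If this test finds a counterfeit coin, some $D\cap A_i$ is not monochromatic. We test all $rQ$ classes and take those containing a counterfeit coin as the new sets $A_i$. This costs $O(1)$ and increases $r$, so it occurs at most $m$ times between restarts.

Otherwise at most $Z_{\mathbf j}$ candidates remain. The round has used $rk+2$ weighings and has reduced $\log|\cC|$ by at least $rk-1$, and $rk+2\le(1+\epsilon)(rk-1)$. Since $|\cC|$ never increases, all rounds of this kind together use at most $(1+\epsilon)\log|\cF|$ weighings. Everything else costs $O(1)$. \hfill\IEEEQED

\subsection{Technical Background}
\label{app:tech}

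This subsection proves the four lemmas used in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:design}
For $m\ge3$, there are an interval $J=[\alpha_-,\alpha_+]\subset(0,1/3)$ and $s,\gamma\in(0,1)$ such that $p_0(\alpha_-)>1/3>p_0(\alpha_+)$ and, for all $\alpha\in J$, all $b$ and $0<k<m$, we have $p_b(\alpha)\ge0.3$ and
\begin{equation}\label{eq:renyi}
\E\big[\ell_b^\alpha(\xi_{[k]})^s\,\big|\,Y=b\big]\le3^{s(k-\gamma)/m}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $p_0(0)=1$. At $\alpha=1/3$, the sum $\xi_1+\xi_2+\xi_3$ takes no value with probability above $7/27$, so $p_0(1/3)<1/3$. Hence the polynomial $p_0-1/3$ changes sign from positive to negative at some $\alpha^*\in(0,1/3)$. There, all three outcomes have probability $1/3$.

Fix $b$ and $\alpha=\alpha^*$, and let $f(k)=\E[\log\ell_b^\alpha(\xi_{[k]})\mid Y=b]$. Then $f(0)=0$ and $f(m)=1$. By Bayes' rule, $f(k)$ is the Kullback--Leibler divergence of the law of $\xi_{[k]}$ given $Y=b$ from its unconditional law. The $\xi_i$ are exchangeable given $Y=b$, so
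\[
f(k)-f(k-1)=\kappa-H\big(\xi_k\mid\xi_{[k-1]},Y=b\big)
\]
for a constant $\kappa$, and these increments are nondecreasing in $k$.

Given $Y=b$, the event $\xi_{[m-1]}=0$ has positive probability and forces $\xi_m=b$, whereas $\xi_m\ne b$ also has positive probability. So $\xi_m$ is not conditionally independent of $\xi_{[m-1]}$, and the last increment exceeds the first. Thus $f$ is convex and not linear, which gives $f(k)<k/m$ for $0<k<m$.

Choose $\gamma$ with $f(k)<(k-\gamma)/m$ for all such $k$ and all $b$. As $s\downarrow0$, $s^{-1}$ times the logarithm of the left side of \eqref{eq:renyi} tends to $f(k)$. So \eqref{eq:renyi} holds strictly at $\alpha^*$ for some $s\in(0,1)$. By continuity, a small interval around $\alpha^*$ has all the required properties.
\end{IEEEproof}

\begin{lemma}\label{lem:clean}
Consider a $2K_0$-bounded state at a time $t$ with $3^t\le n^m$. By deleting $O(\sigma^{12}g)$ members of $\cG$, one can obtain a family that has maximum degree $O(\sigma^{12}g)$ if $g>n^{\gamma/4}$, and has pairwise disjoint members if $g\le n^{\gamma/4}$.
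\end{lemma}

\begin{IEEEproof}
Both $n^{-s\gamma/2}$ and $n^{-\gamma/4}$ are at most $\sigma^{12}=n^{-s\gamma/4}$. Delete every member that has a nonempty proper subset $S$ with $\lambda(S)>n^{\gamma/2}$. By the bound on $U$, there are $O(n^{-s\gamma/2}g)$ of them. Every nonempty proper subset $S$ of a remaining member satisfies
\[
\Lambda(S)\le n^{\gamma/2}3^{t(|S|-\gamma)/m}\le n^{|S|-\gamma/2}.
\]
Each ordered pair of distinct intersecting members that remain thus contributes at least $n^{\gamma/2}$ to $V$. So there are $O(n^{-\gamma/2}g^2)$ such pairs.

A coin of degree $d$ gives $d(d-1)$ pairs, whence $d\le1+O(n^{-\gamma/4}g)$. This proves the first case. In the second case there are $O(n^{-\gamma/4}g)$ pairs, and we delete their members too.
\end{IEEEproof}

\begin{lemma}\label{lem:step}
Consider a $K$-bounded state at time $t$, where $1\le K\le2K_0$, $3^t\le n^m$, $g>n^{\gamma/4}$ and $|\cB|\le g$. There are a parameter $\alpha\in J$ and a weighing such that every outcome $b$ leads to a $K(1+C\sigma)$-bounded state $(\cG_b,\cB_b)$ with
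\[
|\cG_b|\ge\frac g4,\quad|\cB_b|\le|\cB|+C\sigma g,\quad\Psi_b\le(1+C\sigma)\frac\Psi3 .
\]
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: removing influential coins.} Let $\cG'\subseteq\cG$ be the family given by Lemma~\ref{lem:clean}. We introduce four kinds of \emph{terms}, each with a support and a mass:
\begin{itemize}
\item each $D\in\cG'$, with support $D$ and mass $1/g$;
\item each $(D,S)$ with $D\in\cG'$ and $\emptyset\ne S\subsetneq D$, with support $D$ and mass $\lambda(S)^s/g$;
\item each ordered pair of distinct $D,D'\in\cG'$ with $S=D\cap D'\ne\emptyset$, with support $D\cup D'$ and mass $n^{|S|}/(\Lambda(S)g^2)$;
\item each $D\in\cB$, with support $D$ and mass $1/g$.
\end{itemize}
The total mass is at most $2+2K$. Let the \emph{load} $h(x)$ be the total mass of the terms whose support contains $x$. Then $\sum_xh(x)=O(1)$, so $H=\{x:h(x)>\sigma^6\}$ has size $O(\sigma^{-6})$. Let $\cG''$ consist of the members of $\cG'$ that avoid $H$. By Lemma~\ref{lem:clean},
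\[
|\cG\setminus\cG''|=O(\sigma^{12}g)+|H|\cdot O(\sigma^{12}g)=O(\sigma^6g).
\]
Discard all terms involving a member of $\cG'\setminus\cG''$. After outcome $b$, we let $\cG_b$ consist of the surviving members of $\cG''$, and $\cB_b$ of all other surviving candidates.

\emph{Step 2: choosing $\alpha$.} For $\alpha\in J$, let $w$ be zero on $H$, with independent entries distributed like $\xi_1$ elsewhere. Let $q_b(\alpha)$ be the probability that $y(w,D)=b$ for a uniformly random $D\in\cB$; if $\cB=\emptyset$, put $q_b=p_b$. These functions are continuous, and $q_1=q_{-1}$ because $w$ and $-w$ have the same law. Define
\[
r_b=\frac{p_bg+q_b|\cB|/\sigma}{g+|\cB|/\sigma},\qquad\psi_b=p_b^{1-\theta}r_b^\theta .
\]
Then $\psi_1=\psi_{-1}$ and $\psi_b\le p_b^{1-\theta}$. The weighted inequality of arithmetic and geometric means gives $\sum_b\psi_b\le1$.

By \eqref{eq:theta}, $\psi_{\pm1}(\alpha_-)<1/3$ and $\psi_0(\alpha_+)<1/3$. If $\psi_0(\alpha_-)\le1/3$, take $\alpha=\alpha_-$. Otherwise take $\alpha\in J$ with $\psi_0(\alpha)=1/3$. In both cases,
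\begin{equation}\label{eq:third}
\psi_b(\alpha)\le1/3\quad\text{for all }b .
\end{equation}

\emph{Step 3: expectations.} Let $U_b$ and $V_b$ be the values of $U$ and $V$ after outcome $b$, and let $N_b$ count the $D\in\cB$ with $y(w,D)=b$. Each of the twelve quantities
\begin{equation}\label{eq:twelve}
|\cG_b|/g,\qquad U_b/g,\qquad V_b/g^2,\qquad N_b/g
\end{equation}
is a sum, over the terms of the corresponding kind, of the mass times a multiplier. Write $\chi_D$ for the indicator of $y(w,D)=b$. The multipliers are, in order,
\[
\chi_D,\quad\frac{\chi_D\,\ell_b^\alpha(w_S)^s}{3^{s(|S|-\gamma)/m}},\quad\frac{\chi_D\chi_{D'}}{\ell_b^\alpha(w_S)},\quad\chi_D,
\]
with $0/0=0$. Each depends only on the entries of $w$ in the support of the term. Each is $O(1)$ for every $w\in\{-1,0,1\}^n$, since $\alpha_-^m\le\ell_b^\alpha(w_S)\le4$ whenever $\chi_D=1$.

Members of $\cG''$ avoid $H$. So the first multiplier has mean $p_b$, and the second has mean at most $p_b$ by \eqref{eq:renyi}. Given $w_S$, the indicators $\chi_D$ and $\chi_{D'}$ are independent, each with mean $p_b\ell_b^\alpha(w_S)$. The third multiplier therefore has mean $p_b^2\,\E\,\ell_b^\alpha(w_S)=p_b^2$. Finally, $\E N_b=q_b|\cB|$.

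\emph{Step 4: concentration and equal pans.} Two multipliers are independent unless the supports share a coin outside $H$. Hence each quantity in \eqref{eq:twelve} has variance
\[
O\Big(\sum_{x\notin H}h(x)^2\Big)=O(\sigma^6).
\]
Also $|H|=o(n)$. By Chebyshev's inequality, the following hold together with probability $1-o(1)$: all twelve quantities are within $\sigma^2$ of their means, $|\sum_xw_x|\le n^{2/3}$, and each pan has at least $\alpha_-n/2$ coins. Fix such a $w$.

From the fuller pan, remove the $|\sum_xw_x|$ coins of least load. The result is a weighing. The removed coins have total load $O(n^{-1/3})=O(\sigma^2)$, so each quantity in \eqref{eq:twelve} changes by $O(\sigma^2)$. For this weighing,
\begin{align*}
|\cG_b|&=p_bg+O(\sigma^2g), & U_b&\le Kp_bg+O(\sigma^2g),\\
|\cB_b|&\le q_b|\cB|+O(\sigma^2g), & V_b&\le Kp_b^2g^2+O(\sigma^2g^2).
\end{align*}
Since $p_b\ge0.3$, these estimates give every assertion except the one on $\Psi_b$. They also give
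\[
|\cG_b|+|\cB_b|/\sigma\le(1+O(\sigma))\,r_b\,\big(g+|\cB|/\sigma\big).
\]
Thus $\Psi_b\le(1+O(\sigma))\psi_b\Psi$, and \eqref{eq:third} completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:end}
Let the candidates be partitioned into $\cG^*$ and $\cB^*$, where every member of $\cG^*$ is nonempty and disjoint from every other candidate. Suppose that at least $|\cG^*|$ coins belong to no candidate, and that $\cB^*$ can be searched with $j$ weighings. If $R$ is an integer with $|\cG^*|+3^j\le3^R$, then $R$ weighings suffice.
\end{lemma}

\begin{IEEEproof}
Exactly $3^R-3^j$ words in $\{-1,0,1\}^R$ do not begin with $R-j$ zeros. Assign distinct words of this kind to the members of $\cG^*$, and select one coin from each member. In the $i$th weighing, place each selected coin according to the $i$th letter of its word, and pad with genuine coins.

If $D\in\cG^*$, the outcomes spell its word. If $D\in\cB^*$, every outcome is a tie. So the first $R-j$ outcomes are all ties exactly when $D\in\cB^*$. In that case we use the last $j$ weighings to search $\cB^*$, and otherwise we read the rest of the word.
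\end{IEEEproof}

\end{document}
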